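\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\rep}{\mathsf{rep}}
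\newcommand{\Phim}{\Phi^{\mathrm{im}}_+}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cox}{cox}
\DeclareMathOperator{\NC}{NC}

\begin{document}
\title[Gabriel's and Kac's theorems over tensor categories]{Hereditary module categories over finite tensor categories and the theorems of Gabriel and Kac}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Coxeter group and a real root system to every module category that is hereditary relative to a finite tensor category, and we prove Gabriel's theorem in this generality. This includes all hereditary algebras in fusion categories and all species over non-semisimple finite tensor categories. For module categories that are hereditary in the usual sense, such as the representations of a Coxeter quiver, we also treat infinite type. We obtain the tame--wild classification, an analogue of Kac's theorem that determines exactly which rays contain the dimension vector of an indecomposable, and a categorification of the noncrossing partitions of every Coxeter group of finite rank.
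\end{abstract}

\maketitle

\section*{Introduction}
The indecomposable representations of a quiver are governed by its root system. For Dynkin quivers this is Gabriel's theorem \cite{Gab}, and the general statement is the following.

\begin{theorem*}[Kac's theorem \cite{Kac80,Kac82}]
Let $\check Q$ be a finite quiver without loops. Over an algebraically closed field, the dimension vectors of the indecomposable representations of $\check Q$ are exactly the positive roots. A positive real root carries one indecomposable up to isomorphism, and a positive imaginary root carries infinitely many.
\end{theorem*}

Heng \cite{Heng} extended Gabriel's theorem to all finite Coxeter groups, using representations of \emph{Coxeter quivers} in certain fusion categories. Elias--Heng \cite{EH} then classified the finite type quivers with arrows labelled by objects of an arbitrary fusion category. Three questions remain. First, a hereditary algebra in a fusion category need not come from such a quiver, and Heng--Stroi\'nski \cite{HS} pose the problem of deciding finite type for all of them. Second, for a non-semisimple finite tensor category $\cC$, Coulembier--Heng \cite{CH} introduce a notion of finite type relative to $\cC$ and verify it in families of examples; one would like a classification. Third, one would like to know what replaces Kac's theorem when the Coxeter group is infinite. This paper addresses all three.

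Let $\cM$ be a finite module category over a finite tensor category $\cC$, and let $P$ be a projective generator of $\cC$. Following \cite{CH}, let $\PM$ consist of the direct summands of the objects $P\otimes V$ with $V\in\cM$. We call $\cM$ \emph{$\cC$-hereditary} if the objects of $\PM$ have projective dimension at most one. When $\cC$ is a fusion category, $\PM=\cM$ and this just says that $\cM$ is hereditary. In general it covers all hereditary $\cM$ and all $\cC$-species.

To such a category we attach a \emph{Frobenius--Perron dimension vector} $\udim\colon K_0(\cM)\to\R^n$ and a symmetric form $B$ on $\R^n$, with $B(e_i,e_i)=2$ and $B(e_i,e_j)=-b_{ij}$ for $i\ne j$. Each weight $b_{ij}$ turns out to be either of the form $2\cos(\pi/m)$ or at least $2$. We thus get a Coxeter graph $\Gamma$, a Coxeter group $W$ with a Coxeter element $c$, and a set of positive roots $\Phi_+\subset\R^n$. The indecomposables of $\PM$ fall into finite \emph{orbits}, the orbit of $V$ being the set of indecomposable summands of $P\otimes V$.

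\begin{thmx}[= Theorem \ref{thm:gabriel}]\label{A}
Let $\cM$ be $\cC$-hereditary. Then $\PM$ has finitely many indecomposables if and only if $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams. In that case, taking the ray through $\udim V$ gives a bijection between the orbits of indecomposables in $\PM$ and $\Phi_+$.
\end{thmx}

The classifications in \cite{Heng,EH} unfold the problem to a classical quiver. The category $\cM$ in Theorem \ref{A} may have infinite global dimension, so we argue with the Auslander--Reiten translation instead. When $\cM$ is hereditary an unfolding does exist, and we can go beyond finite type.

\begin{thmx}[= Theorem \ref{thm:tame}]\label{B}
Let $\cM$ be a hereditary module category over a finite tensor category, with $\Gamma$ connected. Then $\cM$ is of finite, tame or wild type according as $B$ is positive definite, positive semidefinite and singular, or indefinite.
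\end{thmx}

Either theorem solves the problem of Heng--Stroi\'nski, in any characteristic and without a separability assumption.

Kac's theorem requires a notion of imaginary root, which a general Coxeter group lacks. It has only an imaginary \emph{cone} \cite{DyerCone}, and there are too few indecomposables to fill it. The right selection is arithmetic. Let $x$ be a positive vector with connected support $J$. Call $x$ \emph{rational} if, for each edge $ij$ of $J$, the number $b_{ij}x_i/x_j$ lies in the field generated by the products of weights around closed walks in $J$. Let $\Phim$ be the $W$-orbit of the set of rational $x$ with $B(x,e_i)\le0$ for all $i$.

\begin{thmx}[= Theorem \ref{thm:kac}]\label{C}
Let $\cM$ be a hereditary module category over a finite tensor category. A ray in $\R^n$ contains $\udim V$ for some indecomposable $V\in\cM$ if and only if it meets $\Phi_+\sqcup\Phim$. The ray of a root $w(e_i)\in\Phi_+$ carries as many indecomposables as the ray of $e_i$ carries simple objects. A ray in $\Phim$ carries infinitely many indecomposables.
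\end{thmx}

In particular, the set of rays depends only on the numbers $b_{ij}$, and not otherwise on $\cC$ or $\cM$. The bijection of \cite{Heng} between indecomposables and extended positive roots survives for every Coxeter quiver, once it is restricted to the indecomposables on which $B$ is positive (Corollary \ref{cor:coxeter}).

Our last result identifies the roots that come from rigid objects. For Weyl groups of symmetrisable Kac--Moody algebras, the corresponding statement for hereditary algebras is due to Ingalls--Thomas \cite{IT}, Igusa--Schiffler \cite{IS} and Hubery--Krause \cite{HK}.

\begin{thmx}[= Theorem \ref{thm:nc}]\label{D}
Let $\cM$ be a hereditary module category over a finite tensor category $\cC$. The poset of $\cC$-stable exceptional subcategories of $\cM$ is isomorphic to the poset $\NC(W,c)$ of noncrossing partitions. Every Coxeter group of finite rank, with any standard Coxeter element, occurs in this way.
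\end{thmx}

Theorems \ref{B}--\ref{D} assume that $\cM$ is hereditary. This costs nothing for fusion categories, but we do not prove them for all $\cC$-hereditary categories; see Section \ref{sec:remarks}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up dimension vectors and orbits. Section \ref{sec:graph} constructs the Coxeter graph, and Section \ref{sec:gabriel} proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:kac}, and Theorem \ref{D} in Section \ref{sec:nc}. Section \ref{sec:remarks} discusses related work and what is left open.

\subsection*{Notation and Convention}
We work over an algebraically closed field of arbitrary characteristic. Module categories are finite abelian, with the action on the left and exact in each variable; a right action is read as a left action of the reversed tensor category. Objects are counted up to isomorphism. We write $\add V$ for the category of summands of finite sums of copies of $V$. A subcategory is \emph{stable} if it is preserved by every $X\otimes-$ with $X\in\cC$. A real vector is \emph{positive} if it is non-zero with non-negative coordinates, and a \emph{ray} is a set $\R_{>0}\,x$.

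\section{Preliminaries: dimension vectors and orbits}\label{sec:prelim}

\subsection{Finite tensor categories}
We recall some facts from \cite[\S4.2, \S6.1, \S7.1]{EGNO}. Fix a finite tensor category $\cC$ and a $\cC$-module category $\cM$. Write $d(X)$ for the Frobenius--Perron dimension of $X\in\cC$. The functor $X\otimes-$ on $\cM$ has the exact left adjoint $X^*\otimes-$ and the exact right adjoint ${}^*X\otimes-$. So it preserves projectives, and the adjunctions extend to all $\Ext$ groups.

Let $P(L)$ be the projective cover of $L\in\Irr(\cC)$, and put $P=\bigoplus_LP(L)$. The projectives of $\cC$ form a tensor ideal closed under duals. Hence $P^*\cong P$ and
\begin{equation}\label{eq:selfadj}
\Ext^r(P\otimes V,V')\cong\Ext^r(V,P\otimes V').
\end{equation}
The \emph{regular element} $R=\sum_Ld(L)[P(L)]$ lies in the real split Grothendieck group of projectives, where it satisfies $XR=RX=d(X)R$. Dualising shows that $R^*$ satisfies the same identities, and computing $R^*R$ in two ways gives $R^*=R$. The element $\rho=R/d(R)$ is idempotent.

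The next lemma is a special case of a theorem of Flor \cite{Flor}.

\begin{lemma}\label{lem:idem}
A non-negative idempotent matrix $(\rho_{ab})$ with strictly positive diagonal is, after reordering, block diagonal. Each block has rank one and strictly positive entries.
\end{lemma}
\begin{proof}
The relation $\rho_{ab}>0$ is a preorder. The diagonal block on each equivalence class is strictly positive and idempotent, so it has rank one by the Perron--Frobenius theorem. If two distinct classes are comparable, we may choose them with no class in between. Their diagonal blocks $A,A'$ and the off-diagonal block $Z\neq0$ then satisfy $Z=AZ+ZA'$. Multiplying by $A$ on the left and $A'$ on the right gives $AZA'=0$, which contradicts positivity.
\end{proof}

\subsection{Dimension vectors}
Let $S_a$, $a\in\Lambda$, be the simple objects of $\cM$, with projective covers $G_a$. In the basis $[S_a]$ of $K_0(\cM)_\R$, the operator $\rho$ is non-negative. Its diagonal is strictly positive because $\one$ is a quotient of $P$. Lemma \ref{lem:idem} therefore partitions $\Lambda$ into \emph{cells} $\Lambda_1,\dots,\Lambda_n$. We call $n$ the \emph{rank} of $\cM$; it equals the rank of the operator $\rho$.

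Every object of $\cC$ is a quotient of a sum of copies of $P$. So the Serre subcategory $\cM_i$ generated by the $S_a$ with $a\in\Lambda_i$ is stable. Put $G(i)=\bigoplus_{a\in\Lambda_i}G_a$. The multiplicity of $G_b$ in $X\otimes G_a$ is $[{}^*X\otimes S_b:S_a]$. Hence $\add G(i)$ is stable, and
\begin{equation}\label{eq:generate}
\add(P\otimes H)=\add G(i)\qquad\text{for }0\ne H\in\add G(i).
\end{equation}

Since the blocks of $\rho$ have rank one, there are numbers $d_a>0$ such that the map
\[
\udim\colon K_0(\cM)_\R\to\R^n,\qquad [S_a]\mapsto d_ae_i\quad(a\in\Lambda_i),
\]
has the same kernel as $\rho$. They are unique up to one scalar for each cell, which we fix in Definition \ref{def:weights}. From $\rho X=d(X)\rho$ we get $\udim(X\otimes V)=d(X)\udim V$, and so $\udim\circ\rho=\udim$.

\subsection{Orbits}
Recall that $\PM$ consists of the summands of the objects $P\otimes V$. It is stable, and it contains the projectives, since a projective $G$ is a quotient of $P\otimes G$.

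\begin{lemma}\label{lem:orbit}
On the indecomposables of $\PM$, the relation ``$V'$ is a summand of $P\otimes V$'' is an equivalence relation. Equivalent objects have proportional dimension vectors.
\end{lemma}
\begin{proof}
Let $V$ be an indecomposable summand of $P\otimes U$, and let $\varepsilon\colon P\to\one$ be an epimorphism. The map $\varepsilon\otimes P$ splits. The map $\varepsilon\otimes V$ is a retract of $\varepsilon\otimes P\otimes U$, so it splits too. Thus the relation is reflexive.

As $P\otimes P\in\add P$, the operator $\rho$ acts on the real split Grothendieck group of $\add(P\otimes U)$, and its matrix satisfies the hypotheses of Lemma \ref{lem:idem}. So the relation is an equivalence relation, and $\rho V$ and $\rho V'$ are proportional for equivalent $V,V'$. Now apply $\udim$.
\end{proof}

The equivalence classes are the \emph{orbits}. An orbit that contains a projective consists of projectives.

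\section{$\cC$-hereditary categories and their Coxeter graphs}\label{sec:graph}

\begin{definition}
The category $\cM$ is \emph{$\cC$-hereditary} if $\Ext^2(P\otimes V,V')=0$ for all $V,V'\in\cM$.
\end{definition}

By \eqref{eq:selfadj}, the objects of $\PM$ then have projective and injective dimension at most one. In particular, $P\otimes U$ is projective whenever $U$ is a subobject of a projective. The definition is equivalent to the right exactness of each $\Ext^1(P\otimes V,-)$, so it passes to stable Serre subcategories. From now on $\cM$ is $\cC$-hereditary.

\subsection{The Euler form}
For $r=0,1$ put
\[
h^r(V,V')=\sum_Ld(L)\dim\Ext^r(P(L)\otimes V,V')=\sum_Ld(L)\dim\Ext^r(V,P(L)\otimes V').
\]
The two sums agree because $R^*=R$. The difference $h^0-h^1$ is additive on short exact sequences in each variable. Tensoring either variable with $X$ multiplies it by $d(X)$, so it is unchanged when $\rho$ is applied to either variable. It therefore descends to a bilinear form on $\R^n$:
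\[
\langle\udim V,\udim V'\rangle=h^0(V,V')-h^1(V,V').
\]
We abbreviate the left-hand side to $\langle V,V'\rangle$.

Let $\tau$ be the Auslander--Reiten translation. That $\tau^{\pm1}$ preserve $\PM$ is proved for all module categories in \cite{CH}. We include the short argument available here.

\begin{lemma}\label{lem:tau}
Let $V\in\PM$.
\begin{enumerate}[(i)]
\item We have $\tau^{\pm1}(P\otimes V)\cong P\otimes\tau^{\pm1}V$ and $\tau^{\pm1}V\in\PM$.
\item If $V$ is indecomposable and not projective, then $\langle G,\tau V\rangle=-\langle V,G\rangle$ for every projective $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $V$ has projective and injective dimension at most one, the Auslander--Reiten formulas \cite[\S IV.2]{ASS} give natural isomorphisms
\[
\Hom(-,\tau V)\cong\Ext^1(V,-)^*,\qquad \Hom(\tau^{-1}V,-)\cong\Ext^1(-,V)^*.
\]
The same holds for $P\otimes V$. The first claim in (i) follows from \eqref{eq:selfadj} and Yoneda's lemma. The second follows because each indecomposable summand of $V$ is a summand of $P\otimes V$.

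For (ii), suppose that $V$ has a non-zero map to a projective, with image $U$. Then $P\otimes U$ is a non-zero projective quotient of $P\otimes V$. So the orbit of $V$ contains a projective, a contradiction. Hence $h^0(V,G)=0$. Clearly $h^1(G,\tau V)=0$, and the first formula above gives $h^0(G,\tau V)=h^1(V,G)$.
\end{proof}

Recall that a module category is \emph{exact} if $P\otimes V$ is projective for all $V$.

\begin{lemma}\label{lem:rankone}
If $\cM$ has rank one, then $\cM$ is exact and its projectives are injective.
\end{lemma}
\begin{proof}
For a non-zero projective $G$ we have $\langle G,G\rangle>0$. As $n=1$, it follows that $\langle V,V'\rangle>0$ for all non-zero $V,V'$. By Lemma \ref{lem:tau}(ii), every indecomposable in $\PM$ is projective. Now \eqref{eq:selfadj} shows that $P\otimes G$ is injective, and so is its summand $G$.
\end{proof}

\begin{proposition}\label{prop:triangular}
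The cells can be numbered so that $h^1(V,V')=0$ whenever $V\in\cM_i$, $V'\in\cM_j$ and $i\ge j$.
\end{proposition}
\begin{proof}
We first show that \emph{every monomorphism between objects of $\add G(i)$ splits}. Let $q\colon\cM\to\cN$ be the quotient by the Serre subcategory generated by the $\cM_j$ with $j\ne i$. This subcategory is stable, so $\cN$ is a module category of rank one. As an abelian category, $\cN$ is the category of $\End G(i)$-modules, and $q$ identifies $\add G(i)$ with its projectives.

Each object of $\cN$ is $q(G/U)$, where $G\in\add G(i)$ and $U$ is a quotient of an object of $\add G(i)$. Then $P\otimes U$ is projective, and hence lies in $\add G(i)$. Thus $P\otimes q(G/U)$ has projective dimension at most one, and $\cN$ is $\cC$-hereditary. By Lemma \ref{lem:rankone} the projectives of $\cN$ are injective, which proves the claim.

Write $j\preceq i$ if some non-zero object of $\add G(j)$ embeds in an object of $\add G(i)$. By \eqref{eq:generate}, every object of $\add G(j)$ then has such an embedding, so $\preceq$ is transitive. If $i\preceq j\preceq i$, there are embeddings $G(i)\hookrightarrow H\hookrightarrow H'$ with $H\in\add G(j)$ and $H'\in\add G(i)$. The composite splits, so $G(i)$ is a summand of $H$ and $i=j$. We may therefore number the cells so that $j\preceq i$ implies $i\le j$.

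For $V\in\cM_i$, take a projective resolution
\[
0\to H\oplus H'\to G\to P\otimes V\to0,
\]
with $G,H\in\add G(i)$ and with no summand of $H'$ in $\add G(i)$. The summands of $H'$ belong to cells of index greater than $i$. So $\Hom(H',V')=0$ for $V'\in\cM_j$ with $j\le i$. Since $H\to G$ splits, $\Ext^1(P\otimes V,V')=0$.
\end{proof}

\subsection{Weights and the Coxeter transformation}
We fix such a numbering. Since $h^0$ vanishes between distinct $\cM_i$, we have $\langle e_i,e_i\rangle>0$, and for $i<j$ we have $\langle e_j,e_i\rangle=0$ and $\langle e_i,e_j\rangle\le0$.

\begin{definition}\label{def:weights}
Normalise the $d_a$ by $\langle e_i,e_i\rangle=1$. The \emph{weights} of $\cM$ are $b_{ij}=b_{ji}=-\langle e_i,e_j\rangle\geq 0$ for $i<j$. Put $B(x,y)=\langle x,y\rangle+\langle y,x\rangle$. For $\gamma$ with $B(\gamma,\gamma)=2$, put $s_\gamma(x)=x-B(\gamma,x)\gamma$, and write $s_i=s_{e_i}$. The \emph{Coxeter transformation} $c$ is defined by $\langle x,y\rangle=-\langle y,cx\rangle$.
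\end{definition}

The following computation is classical.

\begin{lemma}\label{lem:cox}
Suppose that $\gamma_1,\dots,\gamma_n\in\R^n$ satisfy $\langle\gamma_k,\gamma_k\rangle=1$, and $\langle\gamma_l,\gamma_k\rangle=0$ for $l>k$. Then $c=s_{\gamma_1}\cdots s_{\gamma_n}$. In particular $c=s_1\cdots s_n$.
\end{lemma}
\begin{proof}
The $\gamma_k$ form a basis. We have $s_{\gamma_1}\cdots s_{\gamma_n}x=x-\sum_k\lambda_k\gamma_k$, where
\[
\lambda_k=B(\gamma_k,x)-\sum_{l>k}\lambda_l\langle\gamma_k,\gamma_l\rangle .
\]
Hence $\langle\gamma_k,s_{\gamma_1}\cdots s_{\gamma_n}x\rangle=\langle\gamma_k,x\rangle-B(\gamma_k,x)=-\langle x,\gamma_k\rangle$.
\end{proof}

Put $p_i=s_n\cdots s_{i+1}(e_i)$ and $q_i=-cp_i$. In forming $p_i$, each $s_l$ adds the multiple of $e_l$ that makes $\langle-,e_l\rangle$ vanish, and leaves $\langle-,e_m\rangle$ unchanged for $m<l$. Thus $\langle p_i,e_j\rangle=\delta_{ij}=\langle e_j,q_i\rangle$. Pairing with simple objects shows that, for $a\in\Lambda_i$, the dimension vectors of $G_a$ and of the injective hull of $S_a$ lie on the rays of $p_i$ and $q_i$ respectively.

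\begin{proposition}\label{prop:tauc}
Let $V\in\PM$ be indecomposable, with $x=\udim V$. If $V$ is projective, then $-cx$ is positive; otherwise $cx=\udim\tau V$. If $V$ is injective, then $-c^{-1}x$ is positive; otherwise $c^{-1}x=\udim\tau^{-1}V$.
\end{proposition}
\begin{proof}
The projective and injective cases follow from $cp_i=-q_i$. If $V$ is not projective, Lemma \ref{lem:tau}(ii) gives $\langle p_i,\udim\tau V\rangle=\langle p_i,cx\rangle$ for all $i$, so $\udim\tau V=cx$. If $V$ is not injective, apply this to $\tau^{-1}V\in\PM$.
\end{proof}

The next statement parallels the rank two analysis in \cite{EH} and the results on dimensions less than $2$ in \cite{CE}.

\begin{proposition}\label{prop:weights}
If $b_{ij}<2$, then $b_{ij}=2\cos(\pi/m)$ for an integer $m\ge2$.
\end{proposition}
\begin{proof}
Passing to the Serre subcategory generated by $\cM_i$ and $\cM_j$, we may assume that $n=2$. Write $b_{12}=2\cos\varphi$ with $0<\varphi\le\pi/2$. Then $B$ is positive definite. Measure angles from $p_2=e_2$ towards $e_1$. The positive vectors form the sector $[0,\pi-\varphi]$. The vectors $q_1=e_1$ and $q_2=b_{12}e_1+e_2$ have angles $\pi-\varphi$ and $\pi-2\varphi$, and $c^{-1}$ is rotation by $2\varphi$.

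Apply $\tau^{-1}$ repeatedly to $G_a$ with $a\in\Lambda_2$. The dimension vectors cannot remain in the sector forever, so by Proposition \ref{prop:tauc} we reach an injective, say after $t$ steps. Then $2t\varphi$ equals $\pi-\varphi$ or $\pi-2\varphi$.
\end{proof}

\begin{definition}
The \emph{Coxeter graph} $\Gamma$ of $\cM$ has vertices $1,\dots,n$, with an edge $ij$ when $b_{ij}>0$. The edge has label $m$ if $b_{ij}=2\cos(\pi/m)$, and label $\infty$ if $b_{ij}\ge2$. Put $W=\langle s_1,\dots,s_n\rangle$ and $\Phi=W\{e_1,\dots,e_n\}$, and let $\Phi_+$ be the set of positive vectors in $\Phi$.
\end{definition}

We use the following standard facts \cite[Chapter 4]{BB}, \cite{Vin}. The group $W$ is the Coxeter group of $\Gamma$, we have $\Phi=\Phi_+\sqcup-\Phi_+$, and $\gamma\mapsto s_\gamma$ is a bijection from $\Phi_+$ to the set of reflections. For a reduced word $w=s_{i_1}\cdots s_{i_r}$, the vectors $s_{i_r}\cdots s_{i_{k+1}}(e_{i_k})$ are distinct, and they are exactly the positive roots that $w$ makes negative. Finally, $W$ is finite if and only if $B$ is positive definite, if and only if $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams.

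\begin{example}\label{eg:species}
Consider a $\cC$-species \cite{QZ,HS,CH}: a finite acyclic quiver with an indecomposable exact module category $\cM_i$ at each vertex, and a module functor $F_\alpha\colon\cM_{s(\alpha)}\to\cM_{t(\alpha)}$ on each arrow. A representation consists of objects $V_i\in\cM_i$ and maps $F_\alpha V_{s(\alpha)}\to V_{t(\alpha)}$. Let $\Ind_i$ be left adjoint to evaluation at $i$. For $V\in\PM$ the objects $V_i$ and $F_\alpha V_{s(\alpha)}$ are projective, so the standard sequence
\[
0\to\bigoplus_\alpha\Ind_{t(\alpha)}F_\alpha V_{s(\alpha)}\to\bigoplus_i\Ind_iV_i\to V\to0
\]
is a projective resolution. Thus the category of representations is $\cC$-hereditary. The resolution also shows that $b_{ij}$ is the factor by which $\bigoplus_{\alpha\colon i\to j}F_\alpha$ multiplies dimensions.

For a Coxeter quiver $Q$ with its fusion category $\cC(Q)$ \cite{Heng}, each cell is a copy of $\Irr(\cC(Q))$, and $d_A=d(A)$. An arrow with label $m$ contributes $2\cos(\pi/m)$ to its weight. Every Coxeter graph arises in this way, with a double arrow for the label $\infty$. The acyclic fusion quivers of \cite{EH}, with values in an indecomposable semisimple module category, are species over the dual tensor category.
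\end{example}

\section{Gabriel's theorem}\label{sec:gabriel}
With Proposition \ref{prop:tauc} in hand, we can follow the method of \cite{BGP,DR}.

\begin{theorem}\label{thm:gabriel}
Let $\cM$ be $\cC$-hereditary. Then $\PM$ has finitely many indecomposables if and only if $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams.

In that case the dimension vector of each indecomposable in $\PM$ lies on the ray of a positive root. The indecomposables on the ray of $\gamma\in\Phi_+$ form a single orbit, namely $\{\tau^{-t}G_a:a\in\Lambda_i\}$. Here $t\ge0$ is minimal such that $c^{t+1}\gamma$ is not positive, and $c^t\gamma=p_i$.
\end{theorem}
\begin{proof}
Suppose that $W$ is finite, and let $h$ be the order of $c$. A vector fixed by $c$ lies in the radical of $B$, and so is zero. Hence $x+cx+\dots+c^{h-1}x=0$ for all $x$. If $x$ is positive, there is therefore a minimal $t\geq 0$ such that $c^{t+1}x$ is not positive.

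Take $x=\udim V$ with $V\in\PM$ indecomposable. By Proposition \ref{prop:tauc}, $\tau^tV$ is an indecomposable projective $G_a$, say with $a\in\Lambda_i$. So $V\cong\tau^{-t}G_a$, and $x$ lies on the ray of the root $c^{-t}p_i$. Both $t$ and $i$ are determined by this ray.

Conversely, take $x=\gamma\in\Phi_+$. Then $c^t\gamma$ is a positive root that $c$ makes negative, so it is some $p_i$. The vectors $p_i,c^{-1}p_i,\dots,c^{-t}p_i$ are positive. By Proposition \ref{prop:tauc}, the objects $\tau^{-t}G_a$ with $a\in\Lambda_i$ are distinct indecomposables on the ray of $\gamma$. They form an orbit by \eqref{eq:generate} and Lemma \ref{lem:tau}(i).

Now suppose that $W$ is infinite, and choose $i$ in a component of $\Gamma$ with infinite Coxeter group. Speyer \cite{Spe} proved that in an infinite irreducible Coxeter group, all powers of a word containing each generator once are reduced. Hence the roots $c^{-t}p_i$ with $t\ge0$ are positive and distinct. By Proposition \ref{prop:tauc}, for $a\in\Lambda_i$ the objects $\tau^{-t}G_a$ are infinitely many indecomposables of $\PM$.
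\end{proof}

\section{Unfolding and Kac's theorem}\label{sec:kac}
In this section and the next, $\cM$ is hereditary and $\cC$ is still any finite tensor category. Thus $\cM\simeq\rep(\check Q)$ for an acyclic quiver $\check Q$ with vertex set $\Lambda$.

\subsection{The unfolded quiver}
Write $\alpha_a=[S_a]$. Let $\chi=\dim\Hom-\dim\Ext^1$ be the usual Euler form, let $(-,-)$ be its symmetrisation, and let $A_{ab}$ be the number of edges joining $a$ and $b$. Put $\delta_i=\sum_{a\in\Lambda_i}d_a\alpha_a$.

We recall the roots of $\check Q$ from \cite{Kac80}. The real roots are the images of the $\alpha_a$ under the group generated by the reflections $y\mapsto y-(y,\alpha_a)\alpha_a$. The positive imaginary roots are the images of the \emph{fundamental set}, which consists of the positive integer vectors $y$ with connected support and $(y,\alpha_a)\le0$ for all $a$. Every root has connected support and is positive up to sign. The only roots supported on one vertex are the $\pm\alpha_a$.

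\begin{lemma}\label{lem:unfold}
\begin{enumerate}[(i)]
\item Each $\cM_i$ is semisimple, and $\Ext^1(\cM_i,\cM_j)=0$ for $i\geq j$.
\item We have $(\delta_i,y)=B(e_i,\udim y)$ for all $y$. In particular,
\begin{equation}\label{eq:balance}
\sum_{b\in\Lambda_j}A_{ab}d_b=b_{ij}d_a\qquad(a\in\Lambda_i,\ j\ne i).
\end{equation}
\item Let $\check s_i$ be the product of the commuting reflections in the $\alpha_a$ with $a\in\Lambda_i$. Then $\udim\circ\check s_i=s_i\circ\udim$, and $\check s_i$ commutes with the action of $\cC$ on $K_0(\cM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The category $\cM_i$ is hereditary, and its projectives are injective by Lemma \ref{lem:rankone}. So it is semisimple. By definition,
\[
\langle\udim x,\udim y\rangle=\chi(Rx,y)=\chi(x,Ry).
\]
For $a,b\in\Lambda_i$, the coefficient of $\alpha_b$ in $R\alpha_a$ is therefore $\chi(R\alpha_a,\alpha_b)=d_ad_b$. That is, $R\alpha_a=d_a\delta_i$. It follows that $\chi(\delta_i,y)=\langle e_i,\udim y\rangle$ and $\chi(y,\delta_i)=\langle\udim y,e_i\rangle$, which gives (ii). For $b\in\Lambda_j$ and $i>j$ we get $\chi(\delta_i,\alpha_b)=0$, which completes (i).

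We have $\check s_iy=y-\sum_{a\in\Lambda_i}(\alpha_a,y)\alpha_a$. Its dimension vector is $\udim y-(\delta_i,y)e_i=s_i\udim y$. Next, let $N_X$ be the matrix of $X\in\cC$ on $K_0(\cM)$. It preserves the cells, and $N_X^T=N_{X^*}=N_{{}^*X}$ because each $\cM_i$ is semisimple. Adjunction gives $(N_Xy,y')=(y,N_X^Ty')$. So $N_X$ commutes with the Gram matrix of $(-,-)$, and hence with $\check s_i$.
\end{proof}

If $w$ is given as a word in the $s_i$, we write $\check w$ for the same word in the $\check s_i$.

\begin{theorem}\label{thm:tame}
Suppose that $\cM$ is hereditary and $\Gamma$ is connected. Then $\cM$ is of finite type if $\Gamma$ is a Coxeter--Dynkin diagram. It is tame of infinite type if $\Gamma$ is an affine Coxeter diagram, where in type $\tilde A_1$ we require $b_{12}=2$. It is wild in all other cases.
\end{theorem}
\begin{proof}
Let $\mu$ be the least eigenvalue of the Gram matrix of $B$. The three cases are $\mu>0$, $\mu=0$ and $\mu<0$. By the Perron--Frobenius theorem, $\mu$ has an eigenvector $x$ with strictly positive coordinates. Put $z=\sum_ix_i\delta_i$. For $a\in\Lambda_i$, Lemma \ref{lem:unfold}(ii) gives $(z,\alpha_a)=\mu x_id_a=\mu z_a$.

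So the Cartan matrix of each component of $\check Q$ has a strictly positive eigenvector with eigenvalue $\mu$, and $\mu$ is its least eigenvalue. Accordingly the components are all Dynkin, all Euclidean, or all of neither kind. Connected quivers of these three kinds are respectively of finite, tame and wild type \cite{Gab,DF,Naz}.
\end{proof}

\subsection{Imaginary roots}
For a connected set $J$ of vertices of $\Gamma$, let $K_J\subset\R$ be the field generated by the products $b_{i_1i_2}b_{i_2i_3}\cdots b_{i_ri_1}$ along closed walks in $J$. This is the field of cyclic products of Vinberg \cite{Vin}, and it contains $b_{ij}^2$ for each edge $ij$ of $J$. It is a number field, because \eqref{eq:balance} exhibits $b_{ij}$ as an eigenvalue of the adjacency matrix of $\Lambda_i\cup\Lambda_j$.

\begin{definition}
A positive vector $x$ with connected support $J$ is \emph{rational} if $b_{ij}x_i/x_j\in K_J$ for every edge $ij$ of $J$. Let $F$ be the set of rational vectors $x$ with $B(x,e_i)\le0$ for all $i$, and put $\Phim=W\cdot F$.
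\end{definition}

The set $\Phim$ is a union of rays on which $B(x,x)\le0$, so it misses the rays of $\Phi_+$. The main step towards Theorem \ref{C} is the following.

\begin{proposition}\label{prop:rational}
\begin{enumerate}[(i)]
\item If $\beta$ is a positive root of $\check Q$, then $\udim\beta$ is rational.
\item If $x\in F$, then some $y$ in the fundamental set of $\check Q$ has $\udim y\in\R_{>0}\,x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a connected set $J$ and put $K=K_J$. For $i\in J$, let $t_i$ be the product of the weights along a chosen walk in $J$ from a base vertex to $i$. Then $t_i^2\in K$, and $b_{ij}t_i/t_j\in K$ for each edge $ij$ of $J$. So a positive vector with support $J$ is rational if and only if, after rescaling, $x_i\in Kt_i$ for all $i\in J$.

Let $\Theta$ be a connected component of the full subquiver on $\bigcup_{i\in J}\Lambda_i$, and put $\Theta_i=\Theta\cap\Lambda_i$. By \eqref{eq:balance}, every $\Theta_i$ with $i\in J$ is non-empty, and $u_a=d_a$ solves the system
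\begin{equation}\label{eq:system}
\sum_{b\in\Theta_j}A_{ab}u_b=b_{ij}u_a\qquad(a\in\Theta_i,\ ij\text{ an edge of }J).
\end{equation}
For any real solution $u$, the ratio $u_a/d_a$ is a weighted average of the ratios at the neighbours of $a$ in $\Theta_j$. By the maximum principle and connectedness, this ratio is constant. Thus the solutions form a line. In the variables $u_a/t_i$ the system has coefficients in $K$, so this line is defined over $K$. Hence there is $\lambda>0$ such that
\[
u_a:=d_a/\lambda\in Kt_i\qquad(a\in\Theta_i).
\]

(i) The support of $\beta$ is connected. So the support $J$ of $\udim\beta$ is connected, and $\beta$ is supported on one component $\Theta$. The $i$th coordinate of $\udim\beta$ then lies in $\lambda Kt_i$.

(ii) Let $J$ be the support of $x$, rescale so that $x_i\in Kt_i$, and choose any $\Theta$. Define $z$, supported on $\Theta$, by $z_a=x_iu_a\in K$ for $a\in\Theta_i$. By \eqref{eq:system},
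\[
(z,\alpha_a)=B(x,e_i)u_a\le0\qquad(a\in\Theta_i).
\]
We will approximate $z$ by vectors over $\Q$ without changing the ray of $\udim z$.

Let $\sigma\colon K\to\mathbb C$ be an embedding, extended to $\overline\Q$. Put $m_i=\sum_{a\in\Theta_i}\sigma(u_a)u_a$, so that
\[
\udim\sigma(z)=\lambda\sum_{i\in J}\sigma(x_i)m_ie_i .
\]
For an edge $ij$ of $J$, evaluate $\sum_{a\in\Theta_i,\,b\in\Theta_j}\sigma(u_a)A_{ab}u_b$ in two ways, using \eqref{eq:system} and its image under $\sigma$. This gives
\[
b_{ij}m_i=\sigma(b_{ij})m_j .
\]
For $\sigma=\mathrm{id}$ the $m_i$ are equal and positive, so $\udim z\in\R_{>0}\,x$. In general, if one $m_i$ is non-zero then all are, and $\sigma(b_{ij})/b_{ij}=m_i/m_j$. The product of these ratios along a closed walk is $1$, so $\sigma$ fixes $K$. Therefore $\udim\sigma(z)=0$ for every embedding other than the inclusion.

For $\theta\in K$, define $y\in\Q^\Theta$ by $y_a=\Tr_{K/\Q}(\theta z_a)$. Then $y=\sum_\sigma\sigma(\theta)\sigma(z)$, so $\udim y=\theta\udim z$. Since $K$ is dense in $K\otimes_\Q\R$, we can choose $\theta$ close to $1$ with all its other conjugates close to $0$. Then $y$ is close to $z$, so $y_a>0$ for all $a\in\Theta$.

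For $a\in\Theta$, the number $(y,\alpha_a)=\Tr_{K/\Q}(\theta\cdot(z,\alpha_a))$ is zero if $(z,\alpha_a)=0$, and negative if $(z,\alpha_a)<0$. For $a\notin\Theta$ we have $(y,\alpha_a)\le0$ trivially. Clearing denominators gives an element of the fundamental set.
\end{proof}

\subsection{Indecomposables and roots}

\begin{theorem}\label{thm:kac}
Let $\cM$ be a hereditary module category over a finite tensor category $\cC$.
\begin{enumerate}[(i)]
\item If $V\in\cM$ is indecomposable, then $\udim V\in\R_{>0}\Phi_+\sqcup\Phim$.
\item Let $\gamma=w(e_i)\in\Phi_+$, and fix a word for $w$. The ray of $\gamma$ carries exactly $|\Lambda_i|$ indecomposables $V_{\gamma,a}$, $a\in\Lambda_i$. They satisfy $[V_{\gamma,a}]=\check w\alpha_a$ and $\udim V_{\gamma,a}=d_a\gamma$.
\item Every ray in $\Phim$ contains a vector that is the dimension vector of infinitely many indecomposables.
\item If $\cC$ is a fusion category, then $X\otimes V_{\gamma,a}\cong\bigoplus_{b\in\Lambda_i}V_{\gamma,b}^{\oplus[X\otimes S_a:S_b]}$ for all $X\in\cC$.
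\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Kac's theorem, $[V]$ is a positive root of $\check Q$. Among the positive roots of the form $\check w[V]$, choose $\beta$ such that the sum of the coordinates of $x=\udim\beta$ is minimal. This is possible because only finitely many positive integer vectors have this sum below a given bound. By Lemma \ref{lem:unfold}(iii), $x$ lies in the $W$-orbit of $\udim V$.

If $B(x,e_i)\le0$ for all $i$, then $x\in F$ by Proposition \ref{prop:rational}(i). Suppose instead that $B(x,e_i)>0$ for some $i$. Then the root $\check s_i\beta$ is negative, by minimality. It agrees with $\beta$ outside $\Lambda_i$, so $\beta$ is supported on $\Lambda_i$. There are no edges inside $\Lambda_i$, so $\beta=\alpha_a$ and $x=d_ae_i$. Hence $\udim V\in d_a\Phi_+$.

(ii) A root $\beta$ of $\check Q$ has $\udim\beta\in\R_{>0}\gamma$ if and only if $\udim\check w^{-1}\beta\in\R_{>0}e_i$. This holds if and only if $\check w^{-1}\beta=\alpha_a$ for some $a\in\Lambda_i$. The roots $\check w\alpha_a$ are real, and they are positive because $d_a\gamma$ is. Each carries exactly one indecomposable.

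(iii) Let $x\in F$ and $w\in W$, and take $y$ as in Proposition \ref{prop:rational}(ii). Then $\check wy$ is a positive imaginary root, and $\udim\check wy$ lies on the ray of $wx$. Apply Kac's theorem.

(iv) Here $\PM=\cM$ and $X\in\add P$. By Lemma \ref{lem:orbit} and (ii), $X\otimes V_{\gamma,a}$ is a direct sum of objects $V_{\gamma,b}$. Its class is $\check w[X\otimes S_a]$ by Lemma \ref{lem:unfold}(iii). The classes $\check w\alpha_b$ are linearly independent, so the multiplicities are as stated.
\end{proof}

For a Coxeter quiver $Q$, the group $K_0(\rep(Q))$ is the free module over the fusion ring used in \cite{Heng}, and the $\check s_i$ are the reflections defined there. An \emph{extended root} is the product of a root in this module with the class of a simple object $A\in\cC(Q)$. So the extended roots are exactly the vectors $\check w\alpha_a$, and Theorem \ref{thm:kac} specialises as follows.

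\begin{corollary}\label{cor:coxeter}
For any Coxeter quiver $Q$, the map $V\mapsto[V]$ is a bijection from the indecomposables with $B(\udim V,\udim V)>0$ to the extended positive roots. Each such $V$ is isomorphic to $V'\otimes A$, where $[V']$ is a positive root and $A\in\cC(Q)$ is simple.
\end{corollary}

\begin{example}
A real root of $\check Q$ can be imaginary for $\cM$. Let $Q$ be $x\xrightarrow{4}y\xrightarrow{4}z$, and let $\Pi_0,\Pi_1,\Pi_2$ be the simple objects of $\cC(Q)$, of dimensions $1,\sqrt2,1$. The unfolded quiver has type $\tilde D_4\sqcup\tilde A_3$. The path through $(\Pi_0,x)$, $(\Pi_1,y)$ and $(\Pi_0,z)$ supports a rigid indecomposable. Its dimension vector $(1,\sqrt2,1)$ spans the radical of $B$, so its class is not an extended root.
\end{example}

\begin{example}
Let $Q$ have two vertices, joined by parallel arrows with labels $3$ and $5$. Then $b_{12}=(3+\sqrt5)/2$ and $\Q(b_{12}^2)=\Q(\sqrt5)$. The rays that carry infinitely many indecomposables are those of the positive vectors with $x_1^2-b_{12}x_1x_2+x_2^2<0$ and $x_1/x_2\in\Q(\sqrt5)$.
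\end{example}

\section{Exceptional sequences and noncrossing partitions}\label{sec:nc}

\subsection{Stable exceptional subcategories}
A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Write $\cU^\perp$ for the subcategory of objects $V$ with $\Hom(\cU,V)=0=\Ext^1(\cU,V)$, and define ${}^\perp\cU$ dually. An \emph{exceptional sequence} is a sequence of indecomposables $V_1,\dots,V_r$ with $\Ext^1(V_k,V_k)=0$ and $V_k\in V_l^\perp$ for $k<l$. The wide subcategory that it generates is called \emph{exceptional}.

We use the following facts \cite{CB,HR,HK}. An exceptional subcategory $\cU$ is equivalent to the category of representations of an acyclic quiver, and a generating exceptional sequence gives a basis of $K_0(\cU)$. The subcategories $\cU^\perp$ and ${}^\perp\cU$ are exceptional, and each of them generates $\cM$ together with $\cU$. We have $({}^\perp\cU)^\perp=\cU$ and
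\[
K_0(\cM)=K_0(\cU^\perp)\oplus K_0(\cU)=K_0(\cU)\oplus K_0({}^\perp\cU).
\]
Finally, a set of indecomposables with no $\Ext^1$ between any of its members is finite, and can be ordered into an exceptional sequence.

A stable exceptional subcategory $\cU$ is itself a hereditary module category. Its rank is the rank of $\rho$ on $K_0(\cU)_\R$. By adjunction $\cU^\perp$ and ${}^\perp\cU$ are stable, and so their rank is complementary to that of $\cU$. Note also that a wide subcategory is stable if it is generated by a stable class of objects.

\begin{lemma}\label{lem:exc}
\begin{enumerate}[(i)]
\item A stable exceptional subcategory $\cU$ of rank one equals $\add\bigoplus_aV_{\gamma,a}$ for a unique $\gamma=\gamma_\cU\in\Phi_+$.
\item An indecomposable $V$ lies in such a subcategory if and only if $\Ext^1(V,X\otimes V)=0$ for all $X\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:unfold}(i), $\cU$ is semisimple. Its simple objects $V$ have proportional dimension vectors, and $\langle V,V\rangle=h^0(V,V)>0$. By Theorem \ref{thm:kac}, they are among the $V_{\gamma,a}$ for a single $\gamma$. Lemma \ref{lem:unfold} and its proof give $R[V_{\gamma,a}]=d_a\sum_bd_b[V_{\gamma,b}]$. Since $\cU$ is stable, every $V_{\gamma,b}$ therefore occurs.

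(ii) The condition is necessary because $\cU$ is semisimple. Conversely, assume it, and let $\Sigma$ be the set of indecomposable summands of the objects $X\otimes V$. By adjunction there is no $\Ext^1$ between members of $\Sigma$. So $\Sigma$ generates a stable exceptional subcategory $\cU$, and gives a basis of $K_0(\cU)$.

Every $X\in\cC$ acts by a non-negative matrix in this basis. Since $X$ is a quotient of a sum of copies of $P$, each non-zero entry of this matrix is also non-zero for $\rho$. Hence $\rho$ has strictly positive diagonal, and every member of $\Sigma$ occurs in $\rho[V]$. By Lemma \ref{lem:idem}, $\cU$ has rank one.
\end{proof}

A \emph{$\cC$-exceptional sequence} is a sequence $(\cU_1,\dots,\cU_r)$ of stable exceptional subcategories of rank one, with $\cU_k\subseteq\cU_l^\perp$ for $k<l$. It generates a stable exceptional subcategory of rank $r$, and it is \emph{complete} if $r=n$. By Lemma \ref{lem:unfold}(i), every stable exceptional subcategory $\cU$ is generated by such a sequence, namely the one formed by its cells. Appending a sequence that generates ${}^\perp\cU$ gives a complete sequence.

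\subsection{Noncrossing partitions}
Let $\ell(u)$ be the least number of reflections with product $u\in W$. Write $u\le v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$, and put $\NC(W,c)=\{u\in W:u\le c\}$.

We need two results, valid for all Coxeter groups. First, $\ell(c)=n$ \cite{Dyer01}. Second, any two factorisations of $c$ into $n$ reflections are related by \emph{Hurwitz moves} \cite{IS}. These replace an adjacent pair $(t,t')$ by $(tt't,t)$ or by $(t',t'tt')$.

\begin{theorem}\label{thm:nc}
Let $\cM$ be a hereditary module category over a finite tensor category $\cC$.
\begin{enumerate}[(i)]
\item Sending each $\cU_k$ to the reflection in $\gamma_{\cU_k}$ gives a bijection from the complete $\cC$-exceptional sequences to the factorisations of $c$ into $n$ reflections.
\item If $\cU$ is generated by a $\cC$-exceptional sequence with roots $\gamma_1,\dots,\gamma_r$, put $\cox(\cU)=s_{\gamma_1}\cdots s_{\gamma_r}$. This defines an isomorphism from the poset of stable exceptional subcategories to $\NC(W,c)$.
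\item An indecomposable $V$ satisfies $\Ext^1(V,X\otimes V)=0$ for all $X\in\cC$ if and only if $\udim V$ lies on the ray of a root $\gamma\in\Phi_+$ with $s_\gamma\le c$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The roots of a complete sequence satisfy the hypotheses of Lemma \ref{lem:cox}, so the product of their reflections is $c$. The map is injective by Lemma \ref{lem:exc}(i), and its image contains $(s_1,\dots,s_n)$. It remains to show that the image is closed under Hurwitz moves.

Let $\cT$ be generated by adjacent terms $(\cU_k,\cU_{k+1})$ of a complete sequence. Replacing these terms by
\[
(\cU_k^\perp\cap\cT,\ \cU_k)\qquad\text{or}\qquad(\cU_{k+1},\ {}^\perp\cU_{k+1}\cap\cT)
\]
gives another complete sequence. The product of the reflections is still $c$, so these replacements realise the two Hurwitz moves.

(ii) Fix a sequence generating ${}^\perp\cU$, and let $v$ be the product of its reflections. Any sequence generating $\cU$ is completed by this one, so its product is $cv^{-1}$. Thus $\cox(\cU)$ is well defined. Since $\ell(c)=n$, it lies in $\NC(W,c)$, and its length is the rank of $\cU$.

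If $\cU\subseteq\cU'$, concatenate sequences generating $\cU$, ${}^\perp\cU\cap\cU'$ and ${}^\perp\cU'$. This shows that $\cox(\cU)\le\cox(\cU')$. Conversely, if $u\le u'\le c$, then some factorisation of $c$ into $n$ reflections has $u$ and $u'$ among its initial products. By (i), there are $\cU\subseteq\cU'$ with $\cox(\cU)=u$ and $\cox(\cU')=u'$.

It remains to prove injectivity. Suppose that $\cox(\cU)=\cox(\cU')$. A sequence generating $\cU'$, followed by one generating ${}^\perp\cU$, then gives a factorisation of $c$ into $n$ reflections. By (i) and Lemma \ref{lem:exc}(i), this concatenation is a $\cC$-exceptional sequence. So $\cU'\subseteq({}^\perp\cU)^\perp=\cU$, and equality follows by symmetry.

(iii) This is the rank one case of (ii), combined with Lemma \ref{lem:exc} and Theorem \ref{thm:kac}(ii).
\end{proof}

Given a Coxeter system and an ordering of its generators, orient each edge of the Coxeter graph towards its larger vertex. By Example \ref{eg:species}, the resulting Coxeter quiver realises the given group and Coxeter element. This proves the last assertion of Theorem \ref{D}.

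\section{Further remarks}\label{sec:remarks}

\subsection{Relation to other foldings}
The projection of dimension vectors onto multiples of non-crystallographic roots appears in finite type in the work of Duffield--Tumarkin \cite{DT} and Qiu--Zhang \cite{QZ}. Unfoldings of infinite Coxeter groups are studied by Heng--Paris \cite{HP}, and Wegener \cite{Weg} uses one to study prefixes of Coxeter elements. Hubery \cite{Hub} proved a version of Kac's theorem for quivers with an automorphism. In that setting the folded root system is crystallographic and already has imaginary roots. Proposition \ref{prop:rational} supplies their replacement for general weights.

\subsection{Oriented cycles}
The proofs of Theorem \ref{thm:tame} and Theorem \ref{thm:kac}(i)--(iii) use only \eqref{eq:balance} and the absence of edges inside a cell. They therefore also apply to Coxeter quivers with oriented cycles and no loops, where $b_{ij}$ is the sum of the contributions of the arrows in both directions.

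\subsection{Non-semisimple vertex categories}
Theorem \ref{A} applies to $\cC$-hereditary categories in which the $\cM_i$ are not semisimple. These include the module categories of those algebras of Geiss--Leclerc--Schr\"oer \cite{GLS} that are realised by species in \cite{CH}. The set $\Phim$ and the poset $\NC(W,c)$ are still defined in this setting. Our proofs of Theorems \ref{C} and \ref{D} depend on Kac's theorem for $\check Q$, however, and there is no longer such a quiver. We do not know whether, for every $\cC$-hereditary $\cM$ with infinite $W$, the rays of the indecomposables of $\PM$ are those of $\Phi_+\sqcup\Phim$.

\begin{thebibliography}{99}
\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge Univ. Press, 2006.
\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).
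\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{CE} K.~Coulembier and P.~Etingof, \emph{$N$-spherical functors and tensor categories}, arXiv:2312.03972.
\bibitem{CH} K.~Coulembier and E.~Heng, \emph{A subcategory with remarkable homological properties via actions of tensor categories}, arXiv:2610.17646.
\bibitem{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, 1993.
\bibitem{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173, 1976.
\bibitem{DF} P.~Donovan and M.~R.~Freislich, \emph{The representation theory of finite graphs and associated algebras}, Carleton Math. Lecture Notes 5, 1973.
\bibitem{DT} D.~D.~Duffield and P.~Tumarkin, \emph{Categorifications of non-integer quivers: types $H_4$, $H_3$ and $I_2(2n+1)$}, arXiv:2204.12752.
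\bibitem{Dyer01} M.~Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{DyerCone} M.~Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, arXiv:1210.5206.
\bibitem{EH} B.~Elias and E.~Heng, \emph{Classification of finite type fusion quivers}, arXiv:2404.09714.
\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem{Flor} P.~Flor, \emph{On groups of non-negative matrices}, Compositio Math. 21 (1969).
\bibitem{Gab} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972).
\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).
\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).
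\bibitem{Heng} E.~Heng, \emph{Coxeter quiver representations in fusion categories and Gabriel's theorem}, arXiv:2302.01866.
\bibitem{HP} E.~Heng and L.~Paris, \emph{Representations of Coxeter groups over fusion rings and hyperplane complements}, arXiv:2511.04836.
\bibitem{HS} E.~Heng and M.~Stroi\'nski, \emph{Algebras in fusion categories: species and hereditary algebras}, arXiv:2602.19144.
\bibitem{Hub} A.~Hubery, \emph{Quiver representations respecting a quiver automorphism: a generalisation of a theorem of Kac}, J. London Math. Soc. 69 (2004).
\bibitem{HK} A.~Hubery and H.~Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. 18 (2016).
\bibitem{IS} K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra 323 (2010).
\bibitem{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009).
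\bibitem{Kac80} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem{Kac82} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982).
\bibitem{Naz} L.~A.~Nazarova, \emph{Representations of quivers of infinite type}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
\bibitem{QZ} Y.~Qiu and X.~Zhang, \emph{Fusion-stable structures on triangulated categories}, arXiv:2310.02917.
\bibitem{Spe} D.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem{Vin} E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).
\bibitem{Weg} P.~Wegener, \emph{Prefixes of Coxeter elements are Coxeter elements of the reflection subgroups they generate}, arXiv:2610.19755.
\end{thebibliography}

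\end{document}
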